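\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\din}{\operatorname{in}}
\newcommand{\dout}{\operatorname{out}}
\newcommand{\eps}{\epsilon}
\newcommand{\mysec}[1]{\medskip\noindent\textbf{#1}}

\title{Local PageRank estimation with near-optimal dependence\\ on damping and accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of approximating the PageRank score of one node of a directed graph within a factor $1\pm\eps$. Let the graph have $n$ nodes, $m$ arcs and maximum outdegree $\Delta$, let $D=\min(\Delta,\sqrt m)$, and let $L=1/(1-\alpha)$, where $\alpha$ is the damping factor. For constant $L$ and $\eps$ the complexity is known to be $\Theta(\sqrt{nD})$. In general, the algorithm attaining that bound costs $O(\eps^{-1}L\sqrt{nD})$. We give an algorithm that uses
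\[
\tO\big(\eps^{-1}\sqrt{nL(D+L)}\big)
\]
queries and elementary operations, which saves a factor $\min(\sqrt L,\sqrt D)$ up to logarithms. We prove that the new bound is optimal up to logarithmic factors, jointly in $n,m,\Delta,L,\eps$, whenever it is at most $n$. If $L\le D$, it stays optimal until it reaches $m$. In the graph access model of Brautbar and Kearns we show that the query complexity is $\tilde\Theta\big(\min(n,\ \eps^{-1}L\sqrt n+(n^2L/\eps^2)^{1/3})\big)$. The main tool is a backward exploration steered by short forward walks, whose lengths are paid for by the score they uncover.
\end{abstract}

\section{Introduction}
A centrality score depends on the whole graph, yet one often needs the score of only one node, in a graph too large to read. This paper considers that problem for PageRank~\cite{BP98}. We are given query access to a directed graph $G$, a target node $v$, a damping factor $\alpha$, and parameters $\eps,\delta\in(0,1)$. With probability $1-\delta$ we must return a multiplicative $(1\pm\eps)$-approximation of the score $P(v)$. We count both queries and elementary operations.

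Let $G$ have $n$ nodes, $m$ arcs, average outdegree $d$ and maximum outdegree $\Delta$, and write
\[
D=\min(\Delta,\sqrt m),\qquad L=\frac1{1-\alpha}.
\]
Bressan, Peserico and Pretto~\cite{BPP18} gave the first sublinear bounds valid for every graph and target. They use $\tO(\min(m^{2/3}\Delta^{1/3}d^{-2/3},m^{4/5}d^{-3/5}))$ queries, which they later reduced to $\tO(\sqrt{nD})$~\cite{BPP23}. Wang, Wei, Wen and Yang~\cite{WWWY24} showed that the bidirectional estimator of~\cite{LBG16} runs in time $O(\sqrt{nD})$, and that this is optimal.

These results treat $\alpha$ as a constant, and the lower bounds also fix $\eps$. But $L$ is the expected length of PageRank's walk, so it sets the scale at which the score sees the graph, and it must grow if the score is to reflect long-range structure. If one keeps track of both parameters, the analysis of~\cite{WWWY24} gives
\begin{equation}\label{eq:old}
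O\big(\eps^{-1}L\sqrt{nD}\big)
\end{equation}
(see Section~\ref{sec:rel}). On sparse graphs with no degree bound, this is already linear at $L=n^{1/4}$.

\mysec{Our results.}
We show that~\eqref{eq:old} is not optimal. Throughout, $\alpha\in[\frac12,1)$, and $\tO$ hides only factors polynomial in $\log(nL/(\eps\delta))$.

\begin{theorem}\label{thm:ub}
There is an algorithm that, for every $G$ and $v$, with probability $1-\delta$ returns a $(1\pm\eps)$-approximation of $P(v)$ after
$\tO\big(\eps^{-1}\sqrt{nL(D+L)}\big)$ queries and elementary operations.
\end{theorem}

\noindent
Up to logarithms, this improves~\eqref{eq:old} by a factor $\min(\sqrt L,\sqrt D)$. For example, let $m=O(n)$ and let $\eps$ be constant. At $L=n^{1/4}$ the cost drops from $O(n)$ to $\tO(n^{7/8})$, and it remains sublinear for $L=n^{c}$ with any $c<1/2$.

Our second result is a pair of lower bounds, one for each term of $D+L$.

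\begin{theorem}\label{thm:lb}
There are absolute constants $n_0,\eps_0>0$ such that the following holds for all $n\ge n_0$, $\eps\le\eps_0$, $L\ge2$, $2\le\Delta\le n$ and $2n\le m\le n\Delta$. Suppose an algorithm returns a $(1\pm\eps)$-approximation of $P(v)$ with probability $2/3$ on all graphs with $n$ nodes, at most $m$ arcs and outdegrees at most $\Delta$. Then its worst-case number of queries is
\begin{enumerate}
\item[(a)] $\Omega\big(\min(m,\ \eps^{-1}\sqrt{nLD})\big)$, if $L\le D$;
\item[(b)] $\Omega\big(\min(n/\log L,\ \eps^{-1}L\sqrt n/\log^{3/2}L)\big)$, for every $L$.
\end{enumerate}
\end{theorem}

\noindent
One can always read the graph with $\tO(m)$ queries. The query complexity is therefore
\[
\tilde\Theta\Big(\min\big(m,\ \eps^{-1}\sqrt{nL(D+L)}\big)\Big)
\]
in each of three cases: when this quantity is $O(n)$, when $m=O(n)$, and when $L\le D$. A gap remains only if $L>D$ and the quantity is much larger than $n$. For constant $\alpha$, Theorem~\ref{thm:ub} does not improve on~\cite{WWWY24}. What is new in that case is Theorem~\ref{thm:lb}, which shows that the factor $\eps^{-1}$ is necessary until the cost reaches $m$.

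Our last result concerns the model of Brautbar and Kearns~\cite{BK10}, in which one query returns all parents and children of a node. For constant $\alpha$ and $\eps$ the complexity is $\tilde\Theta(n^{2/3})$~\cite{BPP18}, and in general the analysis of~\cite{BPP18} gives $\tO((nL/\eps)^{2/3})$. Here we obtain matching bounds for every $L$.

\begin{theorem}\label{thm:bk}
In the model of~\cite{BK10}, a $(1\pm\eps)$-approximation of $P(v)$ can be computed with probability $1-\delta$ using $\tO(T^*)$ queries, where
\[
T^*=\min\big(n,\ \eps^{-1}L\sqrt n+(n^2L/\eps^2)^{1/3}\big).
\]
For $n\ge n_0$, $\eps\le\eps_0$ and $\delta\le1/3$, every algorithm needs $\Omega(T^*/\log^{3/2}L)$ queries.
\end{theorem}

\mysec{Organization of the paper.}
Notation is fixed below, and Section~\ref{sec:rel} discusses earlier work. Section~\ref{sec:ub} proves Theorem~\ref{thm:ub} and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. The appendix contains pseudocode, the standard tools we use, three deferred proofs, and the proof of Theorem~\ref{thm:bk}.

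\subsection{Preliminaries and notation}
The graph has node set $V$ and no parallel arcs. We write $u\to w$ if $(u,w)$ is an arc; then $u$ is a parent of $w$ and $w$ is a child of $u$. The degrees of $u$ are $\din(u)$ and $\dout(u)$. As in~\cite{WWWY24,TWWY26}, we assume that $n\ge2$ is known and that $\dout(u)\ge1$ for all $u$.

In the standard model, a query returns $\din(u)$, $\dout(u)$, the $i$-th parent of $u$, or the $i$-th child of $u$. The query \textsc{jump}() returns a uniformly random node. The model of~\cite{BK10} has \textsc{jump}() and \textsc{neigh}($u$), which lists the parents and children of $u$. Operations are counted on a RAM with unit-cost arithmetic, and sparse vectors are kept in balanced search trees.

Let $Q(u,w)=\alpha/\dout(u)$ if $u\to w$, and $Q(u,w)=0$ otherwise. A \emph{walk} $X_0,X_1,\dots$ dies at each step with probability $1-\alpha$, and otherwise moves to a uniformly random child. Every function on $V$ is taken to be $0$ at a dead walk. We write $\E_u$ and $\Pr_u$ for a walk with $X_0=u$. The matrix $U=(I-Q)^{-1}$ satisfies
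\[
(Uf)(u)=\E_u\sum_{i\ge0}f(X_i),\qquad \|Uf\|_\infty\le L\|f\|_\infty .
\]
Let $e_v$ be the indicator vector of $v$ and put
\[
g=Ue_v,\qquad S=\sum_{u\in V}g(u),\qquad\text{so that}\qquad P(v)=\frac{S}{nL}.
\]
The last identity is the definition of PageRank with uniform preference vector, so our task is to approximate $S$. We call $g(u)$, the expected number of visits to $v$ from $u$, the \emph{contribution} of $u$. Note that $g=e_v+Qg$, that $0\le g\le L$, and that $S\ge1$. For $H\subseteq V$, we write $Q_H$ for the principal submatrix of $Q$ on $H$.

\section{Related work}\label{sec:rel}
The two basic methods are to sample walks forward from random nodes~\cite{FRCS05,ALNO07} and to push probability mass backward from the target~\cite{ABC08}. Neither is sublinear on its own in the worst case. Lofgren et al.~\cite{LBGS14,LBG16} combined them and bounded the cost on average over the target. The worst-case bounds of~\cite{BPP18,BPP23} rest on \emph{subgraph estimators}, which we also use. The optimal bound of~\cite{WWWY24} rests on the inequality $\sum_w\din(w)g(w)=O(DS)$, which we use too.

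Here is how~\eqref{eq:old} follows from that work. Pushing backward until all residues are at most $r$ pushes each node $w$ at most $g(w)/r$ times, so it costs $O(DS/r)$. One then needs $O(r/(\eps^2P(v)))$ walks of expected length $L$, which cost $O(rnL^2/(\eps^2S))$. Balancing the two costs gives~\eqref{eq:old}. Residues of size $r$ leave an error of up to $\theta=rL$ in the contributions, so pushing reaches error $\theta$ at cost $O(DL\cdot S/\theta)$. Our improvement comes from reaching the same error at cost $\tO((D+L)\cdot S/\theta)$.

Later work on directed graphs has refined the case of constant $\alpha$. Thorup, Wang, Wei and Yang~\cite{TWWY26} determine the effect of a bound on the indegrees. Bertram et al.~\cite{BJTWY25} give tight bounds for several variants of the problem and of the query model. Thorup and Wang~\cite{TW25} prove that an adaptive bidirectional estimator is instance-optimal up to polylogarithmic factors on a large class of graphs, and~\cite{BJTWY26} studies instance optimality for a single source--target pair. These optimality statements assume constant $\alpha$, so they do not conflict with Theorem~\ref{thm:ub}. Kwok, Wei and Yang~\cite{KWY25} extend pushing and sampling to asymmetric diagonally dominant systems.

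The dependence on $L$ has been studied for a different task, that of approximating a personalized PageRank vector in an \emph{undirected} graph~\cite{WY26,CWY26,LXYZ26}. The algorithms of~\cite{WY26,CWY26} grow a set of nodes and run a fast linear solver on it, as ours does. Their analysis relies on symmetry, and for their task ordinary pushing already uses a number of queries independent of $L$. In our setting the number of queries itself has to be reduced.

Some further ingredients are borrowed. We use the directed solvers of~\cite{CKK18,AJSS19} as a black box; they affect only the operation count. Halving the error in rounds, with each solution reducing the variance in the next round, is familiar from variance-reduced value iteration~\cite{SWWY18}. Forward samples also guide the backward exploration in~\cite{BPP18,TWWY26}, but there the walks start at random nodes and detect large scores. Our lower bounds use the decoy parents of~\cite{WWWY24} and degree-preserving arc swaps as in~\cite{BJTWY25}. Theorem~\ref{thm:bk} uses the outdegree sketch of~\cite{BPP18} and extends their hard instance. To our knowledge, the exploration of Section~\ref{sub:grow}, its analysis, and the construction of Section~\ref{sub:lbb} are new.

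\section{Walkthrough of the upper bound}\label{sec:ub}
The proof of Theorem~\ref{thm:ub} has six steps, each with its own subsection.

\smallskip\noindent\textit{1. Subgraph estimators.} Every set $H$ of nodes yields an estimator of $S$. If we evaluate it along a whole walk, its variance is controlled by the largest contribution outside $H$.

\noindent\textit{2. Indegree inequalities.} The nodes of contribution at least $t$ have $O(DS/t)$ incoming arcs, so they would make a cheap set $H$. The difficulty is to recognize them. Testing every parent with full walks would cost $DL\cdot S/t$, which is no better than pushing.

\noindent\textit{3. Growing the subgraph with probes.} Each candidate gets a few walks, initially of length one. Their length doubles whenever they collect reward at a rate of about $t/L$ per step. The candidate enters $H$ if they sustain this rate for $L$ steps.

\noindent\textit{4. Analysis of the exploration.} Long probes certify a large contribution, so their total length is $\tO(LS/t)$. When no probes can be lengthened, no walk collects reward quickly, so all contributions outside $H$ are $O(t\log L)$.

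\noindent\textit{5. Refining an estimator.} The rewards require rough values of $g$ on $H$. We obtain them from a coarser estimator, and so halve the variance bound with one exploration and one linear solve.

\noindent\textit{6. Sampling and stopping.} We refine until the costs of exploring and sampling balance.

\smallskip
Below, $\delta'$ is the failure probability of a single step. It is set at the end so that $\log(1/\delta')=\tO(1)$. A walk survives $j$ steps with probability at most $e^{-j/L}$, and the number of walks we consider is polynomial in $n,L,1/\eps,\log(1/\delta')$. So, except with probability $\delta'$, every walk has length $\tO(L)$. We assume this when counting costs.

\subsection{Subgraph estimators}\label{sub:est}
Let $H\subseteq V$; it need not contain $v$. Let $\zeta$ be the first time at which the walk is dead or outside $H$, and put $g_H(u)=\E_u\sum_{i<\zeta}e_v(X_i)$. Then $g_H$ vanishes outside $H$, and on $H$ it solves $(I-Q_H)g_H=e_v|_H$. Define
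\[
\rho_H=e_v+Qg_H\ \text{ outside }H,\qquad \rho_H=0\ \text{ on }H.
\]
The identity in the next lemma is the vector form of the subgraph decomposition of~\cite{BPP18}.

\begin{lemma}\label{lem:sub}
We have $g=g_H+U\rho_H$. If $g\le\theta$ outside $H$, where $\theta\ge0$, then $\|U\rho_H\|_\infty\le\theta$.
\end{lemma}
\begin{proof}
Checking separately on $H$ and outside $H$ gives $(I-Q)g_H=e_v-\rho_H$. Multiplying by $U$ proves the identity. By the strong Markov property, $(g-g_H)(u)=\E_u\,g(X_\zeta)\in[0,\theta]$.
\end{proof}

To allow for inexact linear solves, fix $\eta=\eps/(2^{17}nL)$.

\begin{definition}
A \emph{$\theta$-estimator} is a pair $(p,\rho)$ of nonnegative vectors, stored sparsely, with $\|U\rho\|_\infty\le\theta$ and $\|g-p-U\rho\|_\infty\le\eta$. Its \emph{value} on a walk is $Y=\sum_{i\ge0}\rho(X_i)$.
\end{definition}

\noindent
For instance, $(0,e_v)$ is an $L$-estimator. We have $\E_uY=(U\rho)(u)$. For any starting distribution, the classical second moment computation for additive functionals (Kac's formula) gives
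\begin{equation}\label{eq:var}
\E Y^2\le2\,\E\sum_i\rho(X_i)\sum_{j\ge i}\rho(X_j)=2\,\E\sum_i\rho(X_i)\,(U\rho)(X_i)\le2\theta\,\E Y .
\end{equation}

\subsection{Indegree inequalities}
Let $\sigma(w)=\sum_{u\to w}1/\dout(u)$. The next bound is from~\cite{WWWY24}. We include a proof to show that its constant does not depend on $L$.

\begin{lemma}\label{lem:indeg}
$\sum_w\sigma(w)g(w)\le2S$ and $\sum_w\din(w)g(w)\le2DS$.
\end{lemma}
\begin{proof}
Since $Qg\le g$, we have $\sum_w\sigma(w)g(w)=\alpha^{-1}\sum_u(Qg)(u)\le2S$. Clearly $\din(w)\le\Delta\sigma(w)$. By Cauchy--Schwarz, $\din(w)^2\le\sigma(w)\sum_{u\to w}\dout(u)\le m\sigma(w)$, so also $\din(w)\le\sqrt m\,(1+\sigma(w))/2$. Multiply either bound by $g(w)$ and sum over $w$.
\end{proof}

\subsection{Growing the subgraph with probes}\label{sub:grow}
Fix a threshold $t>0$ and put
\[
h=\lceil\log_2L\rceil,\qquad\Lambda=2^h,\qquad\kappa=t/\Lambda,\qquad k=\big\lceil8\ln(2n^2(h+1)/\delta')\big\rceil .
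\]
Suppose for now that we can evaluate a fixed function $\hat g\ge0$ such that
\begin{equation}\label{eq:oracle}
|\hat g(w)-g(w)|\le t/32\quad\text{for all }w\in V.
\end{equation}
An evaluation will cost $\tO(L)$, so we evaluate $\hat g$ only at nodes that enter $H$.

The state of the exploration is a set $H$, initially empty, and a \emph{length} $b(u)\in\{1,2,4,\dots,\Lambda\}$ for each node, initially $1$. For $u\notin H$ let
\begin{equation}\label{eq:psi}
\psi(u)=e_v(u)+\frac{\alpha}{\dout(u)}\sum_{w\in H:\,u\to w}\hat g(w).
\end{equation}
The \emph{reward} $\phi(u)$ is $\psi(u)$ rounded down to an integer power of $2$, or $0$ if $\psi(u)=0$. Let $\tau$ be the first time at which a walk is in $H$, with $\tau=\infty$ if there is none. The reward collected in the first $b$ positions is
\[
Z_b=\sum_{0\le i<\min(b,\tau)}\phi(X_i).
\]
For a given walk and a given $b$, this depends on the state only through $H$.

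Each node $u$ owns $k$ independent walks from $u$, called its \emph{probes}. We think of them as drawn once at the start, although only their first $b(u)$ positions are ever generated. A node $u\notin H$ is \emph{ready} if at least half of its probes satisfy $Z_{b(u)}\ge\kappa\,b(u)$. The exploration is the following loop.

\begin{quote}
While some node is ready, take the ready node $u$ with the smallest identifier. If $b(u)<\Lambda$, double $b(u)$. Otherwise \emph{admit} $u$: add it to $H$, evaluate $\hat g(u)$, and fetch its parents and their outdegrees.
\end{quote}

\noindent
A node of length $1$ is ready exactly when $\phi(u)\ge\kappa$. Hence only $v$ and parents of admitted nodes are ever selected, and the process is local.

The same probes are reused as $H$ changes, and $H$ depends on them. They nevertheless remain representative, because the probes of $u$ have no influence on $H$ until $u$ is admitted. Let
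\[
q(u)=\Pr\nolimits_u\big[Z_{b(u)}\ge\kappa\,b(u)\big]
\]
for a fresh walk in the current state. Appendix~\ref{apx:probes} proves:

\begin{lemma}\label{lem:probes}
With probability $1-\delta'$, in every state reached and for every $u\notin H$, we have $q(u)\ge\frac14$ if $u$ is ready and $q(u)\le\frac34$ if it is not.
\end{lemma}

\subsection{Analysis of the exploration}\label{sub:analysis}
In this subsection we assume~\eqref{eq:oracle} and the event of Lemma~\ref{lem:probes}. We first show that the work spent on a node is proportional to its contribution.

\begin{lemma}\label{lem:sound}
In every state reached:
\begin{enumerate}
\item $g(w)\ge t/16$ for all $w\in H$;
\item $g(u)/8\le\E_uZ_\infty\le4g(u)$ for all $u\notin H$;
\item $g(u)\ge\kappa\,b(u)/16$ for every ready node $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 holds initially. We show that it implies items 2 and 3 in the same state, and item 1 in the next state.

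For $u\notin H$ let $r(u)=e_v(u)+\sum_{w\in H}Q(u,w)g(w)$. On $V\setminus H$ the equation $g=e_v+Qg$ reads $g=r+Q_{V\setminus H}\,g$. Iterating it gives
\[
g(u)=\E_u\sum_{i<\tau}r(X_i)\qquad(u\notin H).
\]
By item 1 and~\eqref{eq:oracle}, $g/2\le\hat g\le3g/2$ on $H$. Rounding loses at most a factor $2$, so
\begin{equation}\label{eq:slack}
r/8\le\phi\le4r\quad\text{outside }H,
\end{equation}
with a factor $2$ to spare on each side. (The slack is used in Appendix~\ref{apx:bk}.) This proves item 2.

If $u$ is ready then $q(u)\ge1/4$, so $\kappa b(u)/4\le\E_uZ_{b(u)}\le\E_uZ_\infty\le4g(u)$. This is item 3. A node is admitted only when it is ready and $\kappa b(u)=\kappa\Lambda=t$, so item 1 is preserved.
\end{proof}

The next lemma is the central one. A node may receive little reward directly and still have a large contribution, because its walks return many times to the parents of $H$. We show that the probes detect every such node, although most of them are much shorter than $L$.

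\begin{lemma}\label{lem:complete}
When the exploration ends, $g(u)\le128(h+1)\,t$ for all $u\notin H$.
\end{lemma}
\begin{proof}
No node is ready, so $q(u)\le3/4$ for all $u\notin H$. In particular $\phi(u)<\kappa b(u)$, since otherwise the first term of $Z_{b(u)}$ would force $q(u)=1$.

Fix $b\in\{1,2,4,\dots,\Lambda\}$ such that $V_b=\{u\notin H:b(u)=b\}$ is nonempty. Let $\phi_b$ equal $\phi$ on $V_b$ and $0$ elsewhere, and put
\[
W=\sum_{i<\min(b,\tau)}\phi_b(X_i),\qquad M=\max_{u\notin H}\E_uW<\infty.
\]
A walk adds nothing to $W$ before its first visit to $V_b$, and from that visit on it has at most $b$ positions left. By the strong Markov property, the maximum $M$ is therefore attained at some $u\in V_b$.

Start the walk at this $u$. Let $j$ be the first index at which the partial sum of $W$ reaches $\kappa b$, if there is one. Since $W\le Z_b$, such an index exists with probability at most $q(u)\le3/4$. Every term is smaller than $\kappa b$. Hence the terms up to and including $j$, or all terms if $j$ does not exist, sum to less than $2\kappa b$. If $j$ exists, then given $X_0,\dots,X_{j+1}$ the remaining terms have expected sum at most $M$. Thus $M\le2\kappa b+\frac34M$, that is,
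\[
M\le8\kappa b .
\]

Now take any $u\notin H$ and cut time into windows of $b$ positions. The walk is alive at time $jb$ with probability $\alpha^{jb}$, and $\alpha^b\le e^{-b/L}\le(1+b/L)^{-1}$. So
\[
\E_u\sum_{i<\tau}\phi_b(X_i)\le\frac{M}{1-\alpha^b}\le8\kappa b\Big(1+\frac Lb\Big)\le16\kappa\Lambda=16t .
\]
Summing over the $h+1$ values of $b$ gives $\E_uZ_\infty\le16(h+1)t$. Item 2 of Lemma~\ref{lem:sound} completes the proof.
\end{proof}

We turn to the cost. A node with $b(u)\ge2$ was once ready at length $b(u)/2$, so $b(u)\le32g(u)/\kappa$. Together with Lemmas~\ref{lem:indeg} and~\ref{lem:sound} and $\Lambda\le 2L$, this gives
\begin{equation}\label{eq:sizes}
|H|\le\frac{16S}{t},\qquad\sum_{w\in H}\din(w)\le\frac{32DS}{t},\qquad\sum_{u:\,b(u)\ge2}b(u)\le\frac{64LS}{t}.
\end{equation}
The factor $D$ and the factor $L$ appear in different sums, which is the source of our saving. Because rewards are rounded, the bookkeeping adds only logarithmic factors. Appendix~\ref{apx:cost} proves:

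\begin{lemma}\label{lem:cost}
For $\eta\le t\le L$, the exploration uses $\tO((D+L)S/t)$ queries and operations, plus at most $16S/t$ evaluations of $\hat g$.
\end{lemma}

\subsection{Refining an estimator}\label{sub:refine}
\begin{lemma}\label{lem:refine}
Let $\eps/(2\sqrt n)\le\theta\le L$. Given a $\theta$-estimator, with probability $1-O(\delta')$ we can build a $(\theta/2)$-estimator using $\tO((D+L)S/\theta)$ queries and operations.
\end{lemma}
\begin{proof}
Let $(p,\rho)$ be the given estimator and put $t=\theta/(512(h+1))$. Since $h+1\le2L$, we have $\eta\le t/64$.

\emph{The function $\hat g$.} By~\eqref{eq:var}, $Y$ has variance at most $2\theta^2$ from any starting node $w$. A median of means (Appendix~\ref{apx:tools}) over $O((\theta/t)^2\log(n/\delta'))=\tO(1)$ walks from $w$ therefore estimates $(U\rho)(w)$ within $t/64$, except with probability $\delta'/n$. Let $\hat g(w)$ be $p(w)$ plus this estimate. For the analysis, these walks are drawn in advance for all $w$, independently of the probes. Then $\hat g$ is a fixed nonnegative function, and it satisfies~\eqref{eq:oracle} with probability $1-\delta'$. The algorithm generates the walks from $w$ only when it needs $\hat g(w)$, at cost $\tO(L)$.

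\emph{The set $H$.} Run the exploration with threshold $t$. By Lemma~\ref{lem:cost} it costs $\tO((D+L)S/\theta)$, evaluations of $\hat g$ included. By Lemma~\ref{lem:complete}, $g\le\theta/4$ outside $H$. Hence $\|U\rho_H\|_\infty\le\theta/4$ by Lemma~\ref{lem:sub}.

\emph{The new estimator.} We know all arcs entering nodes of $H$ and the outdegrees of their tails, so no more queries are needed. Let $\xi=\eta/(2L^2)$ and compute $y$ with $\|e_v|_H-(I-Q_H)y\|_2\le\xi$. The matrix $(I-Q_H)^{-1}$ has $\infty$-norm at most $L$, and hence $1$-norm at most $nL$. By Theorem~\ref{thm:solver} in Appendix~\ref{apx:tools} and by~\eqref{eq:sizes}, computing $y$ takes $\tO(DS/t)$ operations. Moreover $|y-g_H|\le L\xi$ on $H$.

Let $p'=\max(y,0)$ on $H$ and $p'=0$ elsewhere. Let $\rho'=e_v+Qp'$ outside $H$ and $\rho'=0$ on $H$. Both are computed in one pass over the fetched arcs. We have $\|p'-g_H\|_\infty\le L\xi$ and $\|\rho'-\rho_H\|_\infty\le L\xi$, so $\|U\rho'-U\rho_H\|_\infty\le L^2\xi=\eta/2$. It follows that $\|U\rho'\|_\infty\le\theta/4+\eta/2\le\theta/2$. By Lemma~\ref{lem:sub}, $\|g-p'-U\rho'\|_\infty\le L\xi+\eta/2\le\eta$.
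\end{proof}

\subsection{Sampling and stopping}\label{sub:stop}
The algorithm has a parameter $K\in[1,2n]$, ideally equal to $D$. Put
\[
x=\frac1\eps\sqrt{\frac{nL}{K+L}}\le\frac{\sqrt n}{\eps},\qquad N=\Big\lceil\frac{1024\,n}{x\eps^2}\Big\rceil .
\]
Start with $\theta=L$ and the estimator $(0,e_v)$. In each round, draw $O(N\log(1/\delta'))$ fresh walks from uniformly random nodes. Let $\hat S$ be $\|p\|_1$ plus the median of means of $nY$, with groups of size $N$. If $\hat S\ge x\theta$, return $\hat S/(nL)$. Otherwise apply Lemma~\ref{lem:refine}, halve $\theta$, and start a new round.

\emph{Accuracy.} From a uniform start, $\E[nY]=\|U\rho\|_1$. This differs from $S-\|p\|_1$ by at most $n\eta\le\eps S/8$, so it is at most $2S$. By~\eqref{eq:var}, $\Var(nY)\le4n\theta S$. Hence, with probability $1-\delta'$,
\begin{equation}\label{eq:err}
|\hat S-S|\le2\sqrt{\frac{4n\theta S}{N}}+\frac{\eps S}8\le\frac\eps8\big(\sqrt{x\theta S}+S\big)\le\frac\eps4\max(x\theta,S).
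\end{equation}
Suppose the algorithm stops. If $S\ge x\theta$, the error is at most $\eps S/4$. If $S<x\theta$, then~\eqref{eq:err} and $\hat S\ge x\theta$ give $S\ge\frac34x\theta$, so the error is at most $\eps S/3$. The output is thus correct whatever $K$ is.

\emph{Cost.} If $S\ge2x\theta$, then~\eqref{eq:err} gives $\hat S\ge\frac34S\ge x\theta$ and the algorithm stops. So it refines only when $\theta>S/(2x)\ge\eps/(2\sqrt n)$. Therefore Lemma~\ref{lem:refine} always applies, there are $O(\log(nL/\eps))$ rounds, and each refinement costs $\tO((D+L)x)$. Sampling costs $\tO(NL)$ per round. If $K\ge D$, both costs are
\[
\tO\big(\eps^{-1}\sqrt{nL(K+L)}\big).
\]

\emph{Unknown $D$.} Try $K=1,2,4,\dots$, and abort a run when it exceeds the bound just proved for graphs with $D\le K$. Any run that finishes is correct, and the first run with $K\ge D$ finishes. There are $O(\log^2(nL/\eps))$ rounds over all runs. Taking $\delta'=c\,\delta/\log^2(nL/\eps)$ for a small constant $c$, a union bound proves Theorem~\ref{thm:ub}.\qed

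\subsection{Remarks}
\noindent\textbf{Bounded indegree.} The parameter $D$ enters only through Lemma~\ref{lem:indeg}, whose second inequality is trivial with the maximum indegree $\Delta_{\rm in}$ in place of $D$. So Theorem~\ref{thm:ub} also holds with $D=\min(\Delta_{\rm in},\Delta,\sqrt m)$, the parameter of~\cite{WWWY24}. Our lower bounds do not restrict the indegrees.

\mysec{Other centralities.} Lemma~\ref{lem:complete} and~\eqref{eq:var} use the memorylessness of PageRank's walk. We make no claim about the heat kernel, which~\cite{BPP18} also treats.

\section{Lower bounds}\label{sec:lb}
All our lower bounds reduce from approximate counting. Call a string $z$ of $J$ blocks of $B$ bits \emph{admissible} if each block contains at most one $1$. Appendix~\ref{apx:count} proves the following by a standard information argument.

\begin{lemma}\label{lem:count}
Let $C\ge1$, $\gamma>0$ and $1600C^2\le J\le\eps^{-2}$. For each admissible $z$ let $G_z$ be a graph, all with the same nodes and target, and let $S(z)$ be the value of $S$ in $G_z$. Suppose that:
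\begin{enumerate}
\item[(i)] any query to $G_z$ can be answered by reading at most two bits of $z$;
\item[(ii)] for every admissible $z$, placing a $1$ in an all-zero block raises $S$ by an amount in $[\gamma,C\gamma]$;
\item[(iii)] $S(0)\le CJ\gamma$.
\end{enumerate}
Then approximating $P(v)$ within $1\pm\eps$ with probability $2/3$ on all $G_z$ takes $\Omega(JB/C^2)$ queries.
\end{lemma}

In each construction $C$ is an absolute constant. We fix an integer $J_0\ge1600C^2$ that serves for all of them, and then take $\eps_0$ small enough and $n_0$ large enough. Each graph has a \emph{sink}, which is a cycle on two nodes. The only arc leaving $v$ goes to the sink, so $g(v)=1$ and $g\le1$. \emph{Padding} nodes, each with one arc to the sink, bring the number of nodes to exactly $n$. Symbols introduced in a construction are local to it.

\subsection{Hidden leaks: proof of Theorem~\ref{thm:lb}(a)}
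The walk circulates for about $L$ steps inside large closed components. A single misdirected arc then leaks about $L$ times the mass it would carry in one step.

Note that $D\le n$ and $m\le nD$. If $D<32$, then $L=O(1)$ and $m=O(n)$, and the claim follows from part (b). So assume $D\ge32$.

\mysec{Parameters.} Let $\lfloor y\rfloor_2$ be the largest power of two not exceeding $y$. Put
\begin{gather*}
a=\lfloor D/32\rfloor_2,\qquad T=\big\lfloor2^{-12}\min(m,\eps^{-1}\sqrt{nLD})\big\rfloor_2,\qquad N=T/a,\\
R=\min\big(N,\lfloor n/(32a)\rfloor_2\big),\qquad k=N/R,\qquad M=\lfloor n/(2R)\rfloor .
\end{gather*}
We have $T\ge2^{-13}D\min(\sqrt m,1/\eps)\ge a$, so $N,R,k$ are positive integers and powers of two. From $a>D/64$ and $T\le2^{-12}nD$ we get $N<n/64$, and hence $k\le a\le M/16$.

Let $J$ be the least power of two that is at least $\max(J_0,T^2/(nLD))$, and let $B=T/J$. Then $J\le\eps^{-2}$. Since $L\le D$, we have $T/L\ge2^{-13}\sqrt n\ge2J_0$. Also $2T^2/(nLD)\le T/L$. Thus $J\le T/L$, that is, $B\ge L$.

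\mysec{The graph.} There are $N$ \emph{columns}. Column $c$ has two nodes $y_c$ and $w_c$, with $w_c\to v$.

Split the columns into $R$ runs of $k$ consecutive columns. Each run has a \emph{reservoir}, made of a hub, $M$ feeders whose only child is the hub, and $a$ nodes $x_1,\dots,x_a$ that are the children of the hub. The only child of each $y_c$ in the run is the hub.

Separately, split the columns into groups of $a$, and give each group $a$ parentless \emph{decoys} $u_1,\dots,u_a$. If $N<a$, there is one group, and each decoy also gets $a-N$ padding nodes as children.

There is a bit for each pair $(c,i)\in[N]\times[a]$. The $T$ bits are ordered lexicographically and cut into $J$ blocks. With $x_i$ and $u_i$ taken from the run and the group of $c$, the bit determines two arcs:
\[
z_{c,i}=0:\quad x_i\to y_c,\ \ u_i\to w_c;\qquad\qquad z_{c,i}=1:\quad x_i\to w_c,\ \ u_i\to y_c .
\]
These arcs occupy fixed positions in the four adjacency lists involved. Degrees do not depend on $z$, so (i) holds.

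Hubs and decoys have outdegree $a$, the nodes $x_i$ have outdegree $k$, and all other nodes have outdegree $1$. The construction needs at most $3+3N+2a+R(1+a+M)\le n$ nodes. It has at most $n+2T+a^2\le m$ arcs.

\mysec{The score.} Suppose a fraction $f$ of the $ak$ bits of a run equal $1$. The contribution $F$ of its hub satisfies $F=\alpha^3(f+(1-f)F)$, so
\[
F=F(f)=\frac f{\lambda+f},\qquad\text{where }\lambda=\alpha^{-3}-1\in[3/L,14/L].
\]
The hub, the feeders, the $x_i$ and the $y_c$ of the run contribute $(1+\alpha M+a/\alpha+\alpha k)F$ in total. The decoy arcs entering its columns add $\alpha^2k(1-f+fF)=\alpha^2k(1-\lambda F)$ to the contributions of the decoys. Each $w_c$ contributes $\alpha$. Hence
\[
S(z)=1+(\alpha+\alpha^2)N+W\sum_{\text{runs}}F(f),\qquad W=1+\alpha M+a/\alpha+\alpha k-\alpha^2\lambda k .
\]
Since $\alpha^2\lambda<2$ and $k\le a\le M/16$, we have $W=\Theta(M)=\Theta(n/R)$.

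The bits of a run either lie in one block or form a union of blocks. So for admissible $z$ we have $f\le\max(1/(ak),1/B)\le64/L$. In this range $F'(f)=\lambda/(\lambda+f)^2=\Theta(L)$. One more $1$ therefore raises $S$ by $\Theta(WL/(ak))=\Theta(nL/T)$, which is (ii) with $\gamma=\Theta(nL/T)$. Finally $S(0)\le3N=O(T/D)$, while $J\ge T^2/(nLD)$ gives $J\gamma=\Omega(T/D)$. This is (iii). None of these constants depends on $J_0$. Lemma~\ref{lem:count} gives the bound $\Omega(T)$.\qed

\subsection{Hidden feedback: proof of Theorem~\ref{thm:lb}(b)}\label{sub:lbb}
We build a gadget of outdegree $2$ that contributes only $O(\log L)$, but has about $L/\log L$ places in which a large contribution can hide. A walk climbing a tree falls into a trap with probability $1/2$ at each level. One hidden bit makes the traps along one branch return the walk to its leaf, so that it can try again. Traps that are entered more often are made shorter, so that all the attempts fit in $O(L)$ steps.

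\mysec{Parameters.} Let $h_0\ge1$ be the largest integer with $h_02^{h_0}\le L$. Then $h_0=\Theta(\log L)$ and $2^{h_0}=\Theta(L/\log L)$. Let $J=\lfloor\min(\eps^{-2},n/(32h_0))\rfloor$. If $J<J_0$, then $n/\log L=O(1)$ and the claim is trivial. Otherwise put
\[
R=\big\lfloor\sqrt{n/(8Jh_0)}\big\rfloor\ge2,\qquad h=\min(h_0,\lfloor\log_2R\rfloor),\qquad\ell=2^h,\qquad M=Rh .
\]
Thus $\ell h\le\min(L,M)$. There are $JR$ gadgets with $\ell$ bits each. A block consists of the bits of $R$ gadgets, so $B=R\ell$.

\mysec{The graph.} A gadget contains a complete binary tree of height $h$, with arcs directed toward the root. The only child of the root is $v$. Each tree node $y$ has its own directed cycle $C_y$, made of an entry node and one node $c_{y,i}$ for each leaf $i$ in the subtree of $y$. If $y$ has depth $j$, then $|C_y|=2^{h-j}+1$. Each non-root node $y$ has a second arc, to the entry of $C_y$. There are also $M$ feeders, whose only child is the entry of the root's cycle.

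Each leaf $i$ has a bit. If it is $1$, then for every $y$ on the path from $i$ to the root, both included, the arc leaving $c_{y,i}$ is redirected to the leaf $i$.

The parents and children of any node depend on at most two bits. So (i) holds, even for \textsc{neigh} queries. A gadget has at most $M+\ell(h+5)\le7M$ nodes, so the construction needs at most $3+7JR^2h\le n$ nodes. Outdegrees are at most $2$, so there are at most $2n\le m$ arcs.

\mysec{The score.} If all bits of a gadget are $0$, its cycles and feeders cannot reach $v$. A tree node of depth $j$ contributes at most $2^{-j}$, so the gadget contributes at most $h+1$. Hence $S(0)\le1+JR(h+1)\le3JM$.

Now set the bit of leaf $i$, and consider a walk that never dies. An \emph{attempt} starts at $i$ and ends when the walk reaches the root or returns to $i$. It reaches the root with probability $1/\ell$. For $1\le j\le h$, it falls into the cycle at depth $j$ with probability $2^{-(h-j+1)}$, and then returns to $i$ within $2^{h-j}+1\le2^{h-j+1}$ more steps. In expectation it takes at most $2$ steps out of tree nodes. So an attempt has expected length at most $h+2$, and by Wald's identity the expected time from $i$ to the root is at most $\ell(h+2)$.

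A walk from a feeder reaches $i$ within $\ell+2$ steps. Its hitting time $\tau_v$ of $v$ thus has mean at most $\ell(h+5)\le6L$. By Jensen's inequality and $\alpha^L\ge1/4$, each feeder contributes
\[
\E\,\alpha^{\tau_v}\ge\alpha^{6L}\ge4^{-6}.
\]
No contribution decreases, since every former path to $v$ is intact, and none changes outside the gadget. So $S$ rises by an amount in $[4^{-6}M,7M]$, and (ii) and (iii) hold with $\gamma=4^{-6}M$.

Lemma~\ref{lem:count} gives the bound $\Omega(JR\ell)$. If $J=\lfloor n/(32h_0)\rfloor$, this is $\Omega(n/h_0)$. Otherwise $J=\Theta(\eps^{-2})$, and
\[
JR\ell=\Omega\big(\min(JR^2,\,JR\,2^{h_0})\big)=\Omega\Big(\min\Big(\frac n{h_0},\ \frac{L\sqrt n}{\eps\,h_0^{3/2}}\Big)\Big).
\]
This proves part (b).\qed

\appendix
\section{Technical details}

\subsection{Pseudocode}
The parameters $h,\Lambda$ are those of Section~\ref{sub:grow}, and $x,N$ are those of Section~\ref{sub:stop}.

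\medskip
\begin{algorithmic}[1]
\Function{EstimatePageRank}{$v,\eps,\delta,K$}
\State $\theta\gets L$, \ $(p,\rho)\gets(0,e_v)$
\Loop
\State $\hat S\gets\|p\|_1+{}$median of means of $nY$, from uniform starts, in groups of $N$
\If{$\hat S\ge x\theta$} \Return $\hat S/(nL)$ \EndIf
\State $(p,\rho)\gets\textsc{Refine}(p,\rho,\theta)$, \ $\theta\gets\theta/2$
\EndLoop
\EndFunction
\Statex
\Function{Refine}{$p,\rho,\theta$}
\State $t\gets\theta/(512(h+1))$, \ $H\gets\emptyset$, \ $b\gets1$ (implicitly)
\While{some node is ready}
\State $u\gets$ the ready node with the smallest identifier
\If{$b(u)<\Lambda$}
\State double $b(u)$ and extend the probes of $u$
\Else
\State add $u$ to $H$ and compute $\hat g(u)$ from $(p,\rho)$
\State fetch the parents of $u$ and their outdegrees, and update their rewards
\EndIf
\EndWhile
\State solve $(I-Q_H)y=e_v|_H$ up to residual $\eta/(2L^2)$
\State \Return $(p',\rho')$ as defined in the proof of Lemma~\ref{lem:refine}
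\EndFunction
\end{algorithmic}

\subsection{Probability bounds and the linear solver}\label{apx:tools}
We use the inequalities of Chernoff, Hoeffding, Efron--Stein and Pinsker in their textbook forms~\cite{BLM13}. We also use the \emph{median of means}. By Chebyshev's inequality, the mean of $N$ independent copies of $Y$ is within $2\sqrt{\Var(Y)/N}$ of $\E Y$ with probability at least $3/4$. The median of $O(\log(1/\delta'))$ such means is then within the same distance with probability $1-\delta'$.

\begin{theorem}[\cite{AJSS19,CKK18}]\label{thm:solver}
Let $A$ be a nonnegative $s\times s$ matrix with $\mu$ nonzero entries and spectral radius below $1$. Suppose we are given $\chi\ge\max(\|(I-A)^{-1}\|_1,\|(I-A)^{-1}\|_\infty)$, a vector $f$, and $\xi,\delta'\in(0,\frac12)$. Then with $(\mu+s)\log^{O(1)}(s\chi/(\xi\delta'))$ operations one can compute a vector $y$ that, with probability $1-\delta'$, satisfies $\|f-(I-A)y\|_2\le\xi\|f\|_2$.
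\end{theorem}

\noindent
This is Theorem~2 of~\cite{AJSS19}. That algorithm calls a solver for row-column diagonally dominant systems as a black box, and we use the one from~\cite{CKK18}. The residual is bounded in expectation in~\cite{AJSS19}. Since the residual can be checked, Markov's inequality and repetition give the form above. None of our query bounds depends on this theorem.

\subsection{Proof of Lemma~\ref{lem:probes}}\label{apx:probes}
Fix $\hat g$, a node $u$, and the probes of all nodes other than $u$. Consider the \emph{shadow process}, which follows the same rules but never selects $u$. It does not look at the probes of $u$. It passes through at most $n$ sets $H$, and these sets are now fixed.

We claim that every set $H\not\ni u$ reached by the real process is one of them. Before $u$ is admitted, a step that selects $u$ changes only $b(u)$. This affects neither $H$ nor the readiness of any other node. A step that selects $u'\ne u$ selects the smallest ready node of $V\setminus\{u\}$, as the shadow process does. By induction, the real steps before the admission of $u$, with those that select $u$ deleted, form a prefix of the shadow process. This proves the claim.

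Take one of these sets $H$ and one of the $h+1$ values of $b$. The $k$ probes of $u$ are independent trials of the event $Z_b\ge\kappa b$. By Hoeffding's inequality, the fraction of successes differs from the probability of the event by more than $1/4$ with probability at most $2e^{-k/8}$. A union bound over $u$, $H$ and $b$ gives total failure probability at most $2n^2(h+1)e^{-k/8}\le\delta'$. If there is no failure, a fraction of at least $1/2$ implies $q(u)\ge1/4$, and a smaller fraction implies $q(u)\le3/4$.\qed

\subsection{Proof of Lemma~\ref{lem:cost}}\label{apx:cost}
Admitting $w$ takes $O(1+\din(w))$ queries and one evaluation of $\hat g$. Generating one position of a probe takes $O(1)$ queries, and nodes of length $1$ need none. The bounds on queries and evaluations follow from~\eqref{eq:sizes}.

For the operations, we store the nonzero values of $\psi$, the lengths above $1$, the set $H$, and the set of ready nodes. Admitting $w$ takes at most $\din(w)$ updates of $\psi$. The readiness of a node of length $1$ is checked whenever its reward changes.

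For a node with $b(u)\ge2$, we store each probe in a balanced binary tree over its $b(u)$ positions. Each subtree records whether its positions contain a node of $H$, and the sum of the rewards before the first such node (all its rewards if there is none). A record is computed in constant time from the two records below it, and the root gives $Z_{b(u)}$. A change at one position therefore costs $\tO(1)$, including the readiness check for $u$. The trees of $u$ are rebuilt when $b(u)$ doubles, at a total cost of $\tO(b(u))$ for the final $b(u)$.

For each node $y$ we also keep a list of the stored positions that are at $y$. We update these positions when $y$ is admitted or $\phi(y)$ changes. The value $\psi(y)$ never decreases. On $H$ we have $t/32\le\hat g\le3L/2$, so a nonzero $\psi(y)$ lies between $t/(64n)$ and $1+3L/2$. Hence $\phi(y)$ changes $O(\log(nL/t))=\tO(1)$ times, and each stored position costs $\tO(1)$ overall. By~\eqref{eq:sizes} there are at most $64kLS/t$ stored positions.\qed

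\subsection{Proof of Lemma~\ref{lem:count}}\label{apx:count}
Let $\beta=10C/\sqrt J\le1/4$. Define two distributions $\mathcal D_+$ and $\mathcal D_-$ on admissible strings. Under $\mathcal D_\pm$ the blocks are independent, and each contains a $1$ with probability $p_\pm=\frac12\pm\beta$, at a uniformly random position. Let $\mu_\pm$ be the mean of $S(z)$ under $\mathcal D_\pm$.

\emph{An estimate distinguishes the distributions.} Couple them so that the string from $\mathcal D_+$ is obtained from the string from $\mathcal D_-$ by adding ones. The expected number of added ones is $2\beta J$, so (ii) gives
\[
\mu_+-\mu_-\ge2\beta J\gamma=20C\gamma\sqrt J.
\]
By (ii), changing one block changes $S$ by at most $C\gamma$. The Efron--Stein inequality gives $\Var S\le JC^2\gamma^2$, so $|S-\mu_\pm|\le5C\gamma\sqrt J$ with probability at least $24/25$. By (ii) and (iii), $S\le2CJ\gamma$, and hence $\eps S\le2C\gamma\sqrt J$. Comparing the algorithm's estimate of $S$ with $(\mu_++\mu_-)/2$ therefore identifies either distribution with probability at least $\frac23-\frac1{25}>\frac35$. So the two distributions of the algorithm's transcript have total variation distance at least $1/5$. By Pinsker's inequality their Kullback--Leibler divergence is at least $2/25$.

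\emph{Each bit reveals little.} Fix the algorithm's coins and the answers to \textsc{jump}(), which are independent of $z$. A bit that was read before, or that lies in a block whose $1$ has been found, reveals nothing. Otherwise, suppose $i<B$ bits of its block have been read, all equal to $0$. The new bit is $1$ with conditional probability $a_\pm=a(p_\pm)$, where $a(p)=p/(B-pi)$. For $p\in[\frac14,\frac34]$ we have
\[
\frac1{4B}\le a(p)\le\frac34,\qquad 0\le a'(p)=\frac{B}{(B-pi)^2}\le\frac{16}B .
\]
The divergence between the two laws of the bit is thus at most
\[
\frac{(a_+-a_-)^2}{a_-(1-a_-)}\le\Big(\frac{32\beta}{B}\Big)^2\cdot16B=\frac{2^{14}\beta^2}{B}.
\]
By the chain rule, $\Omega(B/\beta^2)=\Omega(JB/C^2)$ bits must be read. By (i), the number of queries is at least half of this.\qed

\subsection{Proof of Theorem~\ref{thm:bk}}\label{apx:bk}
\subsubsection{Upper bound}
With $\tO(n)$ calls to \textsc{jump} and \textsc{neigh} we learn the whole graph. This settles the case $\eps^2n<L$, in which $T^*=n$. Otherwise let $\Gamma=(\eps^2n/L)^{1/3}\in[1,n]$.

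One query now lists the parents of an admitted node, but not their outdegrees. Following~\cite{BPP18}, we sketch the outdegrees in advance. Call \textsc{neigh} on $s=\lceil8(n/\Gamma)\ln(2n/\delta')\rceil$ independent uniformly random nodes. Let $\hat o(u)$ be $n/s$ times the number of samples that are children of $u$. By Chernoff bounds, with probability $1-\delta'$ every node $u$ satisfies
\[
\dout(u)\ge\Gamma\ \Rightarrow\ \tfrac12\dout(u)\le\hat o(u)\le2\dout(u),\qquad\quad\dout(u)<\Gamma\ \Rightarrow\ \hat o(u)<2\Gamma .
\]
Fix such a sketch, and call $u$ \emph{narrow} if $\hat o(u)<2\Gamma$. A narrow node has $\dout(u)\le4\Gamma$. For any other node, $\hat o(u)$ is within a factor $2$ of $\dout(u)$.

Run the algorithm of Section~\ref{sec:ub} with $K=\Gamma$ and two changes.

First, on admitting $w$, query $w$ and its narrow parents only. In~\eqref{eq:psi}, use $\hat o(u)$ in place of $\dout(u)$ if $u$ is not narrow. The rewards are still determined by $H$, and~\eqref{eq:slack} still holds thanks to its slack. So Lemmas~\ref{lem:probes}, \ref{lem:sound} and~\ref{lem:complete} and the bounds~\eqref{eq:sizes} are unaffected. A node $w$ has at most $4\Gamma\sigma(w)$ narrow parents. By Lemmas~\ref{lem:indeg} and~\ref{lem:sound}, all admissions together take at most
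\[
\sum_{w\in H}\big(1+4\Gamma\sigma(w)\big)\le\frac{16}t\sum_wg(w)\big(1+4\Gamma\sigma(w)\big)=O(\Gamma S/t)
\]
queries, apart from the evaluations of $\hat g$.

Second, in place of $\rho'(u)$ store the sum $\sum_{w\in H:\,u\to w}p'(w)$. We need $\rho'(u)$ only when a walk visits $u$, and at that moment one query gives the exact value of $\dout(u)$. The matrix $Q_H$ is known exactly, because every node of $H$ has been queried.

Thus Lemma~\ref{lem:refine} holds with $\tO((\Gamma+L)S/\theta)$ queries. By Section~\ref{sub:stop}, the total number of queries is
\[
\tO\Big(\frac n\Gamma+\frac{\sqrt{nL(\Gamma+L)}}{\eps}\Big)=\tO\Big(\Big(\frac{n^2L}{\eps^2}\Big)^{1/3}+\frac{L\sqrt n}{\eps}\Big).
\]
If this exceeds $n$, we read the graph instead.

\subsubsection{Lower bound}
The construction of Section~\ref{sub:lbb} satisfies (i) for \textsc{neigh} queries, so Theorem~\ref{thm:lb}(b) holds in this model. It remains to prove the bound $\Omega(\min(n,(n^2L/\eps^2)^{1/3}))$. We add long cycles to the instance of~\cite{BPP18}, with the conventions of Section~\ref{sec:lb}. Put
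\[
J=\Big\lfloor\min\Big(\frac1{\eps^2},\frac n{16}\Big)\Big\rfloor,\quad
\ell=\Big\lfloor\min\Big(L,\frac n{8J}\Big)\Big\rfloor,\quad
k=\Big\lfloor\Big(\frac n{J\ell}\Big)^{1/3}\Big\rfloor,\quad
R=\Big\lfloor\frac n{4kJ\ell}\Big\rfloor .
\]
Then $J\ge J_0$, $\ell\ge2$, $k\ge2$, $R\ge1$, $R=\Theta(k^2)$, and $J\ell=\Theta(\min(n,L/\eps^2))$.

There are $T=JR\ell$ bits. Bit $i$ has a node $u_i$ with an arc to $v$, and $k-1$ private nodes, each with one arc to the sink. It also has a node $x_i$, and $k-1$ feeders whose only child is $x_i$. The nodes $x_i$ are arranged in $JR$ cycles of length $\ell$, and a block consists of the bits of $R$ cycles. This takes $3+2kT\le n$ nodes.

If $z_i=0$, then $u_i$ also has arcs to its private nodes, and the only child of $x_i$ is the next node of its cycle. If $z_i=1$, then the only child of $u_i$ is $v$, and the only child of $x_i$ is $u_i$. The neighborhood of any node depends on at most two bits, which is (i).

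Set $z_i=1$ in an all-zero block. The $\ell k$ nodes that form the cycle of $x_i$ and its feeders previously contributed $0$. They now reach $v$ along a forced path of at most $\ell+2\le2L$ arcs, so each contributes at least $1/16$. The only other change is an increase of at most $1$ at $u_i$. Hence $S$ rises by an amount in $[\ell k/16,\ \ell k+1]$, which is (ii) with $\gamma=\ell k/16$. Finally $S(0)\le1+T/k=O(J\ell k)$, which is (iii).

By Lemma~\ref{lem:count}, the number of queries is $\Omega(T)=\Omega(n/k)=\Omega((n^2J\ell)^{1/3})$, as required.\qed

\end{document}
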